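\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gp}{\varphi}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tM}{\widetilde{M}}

\title[A ballot proof of the conditioned LLT]{A ballot proof of the local limit theorem\\ for random walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be a random walk such that $S_n/a_n$ converges in law to the standard normal. Caravenna proved that, given $S_1>0,\ldots,S_n>0$, the endpoint obeys a local limit theorem with limit density $xe^{-x^2/2}$, $x\ge0$. We give a short proof of this theorem in its full generality. The number of cyclic shifts of the reversed path that stay positive is shown to be nearly proportional to the positive part of $S_n$. Conditioning therefore weights the law of $S_n$ by a linear factor, and the result follows from Stone's Local Limit Theorem. The tools are the cycle lemma and Doob's inequality. We use no Wiener--Hopf factorization, no invariance principle, and no prior information on the conditioned walk or on the probability of staying positive.
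\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{The nonlattice case}
Let $X_1,X_2,\ldots$ be IID real random variables, and put $S_0:=0$ and $S_n:=X_1+\ldots+X_n$. Our standing hypothesis is that, for some positive constants $a_n$,
\begin{equation}\label{eq:clt}
 S_n/a_n\Rightarrow\gp(x)\,\dd x\,,\qquad \gp(x):=\frac{1}{\sqrt{2\pi}}\,e^{-x^2/2}\,.
\end{equation}
The variance of $X_1$ may be infinite. Call $X_1$ \textsl{nonlattice} if no set $\beta+c\Z$ carries its law. In that case Stone's Local Limit Theorem (LLT) \cite{St65,St67}, see also \cite[\S8.4]{BGT}, states that for every $h_0>0$
\begin{equation}\label{eq:stone}
 a_n\,\bP\big(S_n\in[x,x+h)\big)=h\,\gp(x/a_n)+o(1)\qquad(n\to\infty)\,,
\end{equation}
uniformly for $x\in\R$ and $0\le h\le h_0$.

Write $t_+:=\max(t,0)$ and
\[
 \cC_n:=(S_1>0,\ldots,S_n>0)\,,\qquad \gp^+(x):=x_+\,e^{-x^2/2}=\sqrt{2\pi}\,x_+\,\gp(x)\,.
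\]
Given $\cC_n$, the law of $S_n/a_n$ tends to $\gp^+(x)\,\dd x$, by the work of Iglehart, Bolthausen and Doney \cite{Ig,Bo,Do85}. The purpose of this paper is to give a simple proof of the local form of this convergence, which is due to Caravenna \cite[Theorem~1]{Ca}.

\begin{theorem}\label{th:main}
Assume \eqref{eq:clt} and let $X_1$ be nonlattice. Then for every $h_0>0$
\[
 a_n\,\bP\big(S_n\in[x,x+h)\,\big|\,\cC_n\big)=h\,\gp^+(x/a_n)+o(1)\qquad(n\to\infty)\,,
\]
uniformly for $x\in\R$ and $0\le h\le h_0$.
\end{theorem}

We know of three earlier approaches. Caravenna uses an identity of Alili and Doney \cite{AD} to write the conditioned law as a mixture of unconditioned ones. He then finds the limit of the mixing measure from the joint stable limit of ladder epochs and heights. Vatutin and Wachtel \cite{VW}, who treat stable limits as well, start from a recursion given by the Wiener--Hopf factorization. The most direct approach is that of Denisov and Wachtel \cite{DW15}, simplified for lattice walks of finite variance in \cite[\S7]{DW26}; see \cite{GX} for nonlattice walks under moment assumptions. It cuts the path in two, and applies the conditioned weak limit theorem to the first piece and the ordinary LLT to the second. All three need the asymptotics of $\bP(\cC_n)$, and the last two also need the conditioned weak limit theorem.

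The proof below needs none of these results. It rests on the classical ballot theorem: for an integer-valued walk with $X_1\le1$,
\[
 n\,\bP(\cC_n,\,S_n=x)=x_+\,\bP(S_n=x)\,.
\]
For such a walk the factor $x_+$ in $\gp^+$ is visible at once. We show that every walk satisfying \eqref{eq:clt} obeys this formula approximately, up to a factor $\ell_n$ that does not depend on $x$ (Proposition~\ref{pr:ballot}). This factor cancels when we divide by $\bP(\cC_n)$, so its size never has to be determined.

The ingredients have precedents. The count of cyclic shifts goes back to Dvoretzky and Motzkin \cite{DM} and, for ladder epochs, to Feller \cite[\S XII.6]{Fe}. Our identity \eqref{eq:cycle} is a form of the Alili--Doney identity from which \cite{Ca} also starts. Lemma~\ref{le:lln} is a version of Rogozin's theorem \cite{Ro} on the relative stability of ladder heights, and we prove it directly. Lemma~\ref{le:half} is a standard device, used for instance in \cite{VW,DW26}. A ballot theorem up to multiplicative constants, for finite variance, is in \cite{AR}. The link between the ballot theorem and the meander density for spectrally negative stable processes is noted in \cite{Do12}. What we believe to be new is the pathwise bound \eqref{eq:path}, together with the deduction of Theorem~\ref{th:main} from it.

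\subsection{The lattice and density cases}
The same argument gives the two companion limit theorems of \cite{Ca}. The first was also obtained, for walks on $\Z$, by Bryn-Jones and Doney \cite{BD}.

\begin{theorem}\label{th:other}
Assume \eqref{eq:clt}.
\begin{enumerate}
\item If $X_1$ takes values in $\beta+c\Z$, with $c>0$ maximal, then
\[
 \sup_{x\in n\beta+c\Z}\big|\,a_n\,\bP(S_n=x\,|\,\cC_n)-c\,\gp^+(x/a_n)\big|\to0\,.
\]
\item If $X_1$ has a density and some $S_k$ has a bounded density, then the density $f_n^+$ of $S_n$ given $\cC_n$ satisfies
\[
 \operatorname*{ess\,sup}_{x\in\R}\big|\,a_nf_n^+(x)-\gp^+(x/a_n)\big|\to0\,.
\]
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:prel} contains three estimates for the unconditioned walk. In Section~\ref{sec:first} we prove the approximate ballot formula. In Section~\ref{sec:second} we combine it with \eqref{eq:stone} to obtain Theorem~\ref{th:main}, and then treat Theorem~\ref{th:other}. A standard tail estimate is verified in the appendix.

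\section{Ladder variables and preliminary estimates}\label{sec:prel}

\subsection{Truncation}
Let $V(t):=\bE[X_1^2;\,|X_1|\le t]$. We use the classical description of the normal domain of attraction \cite[\S XVII.5]{Fe}. Under \eqref{eq:clt} we have $\bE X_1=0$, the function $V$ is slowly varying, $nV(a_n)\sim a_n^2$, and $a_n$ is regularly varying of index $1/2$. It follows (see Appendix~\ref{app:tail}) that
\begin{equation}\label{eq:tail}
 n\,\bE\big[|X_1|;\,|X_1|>\delta a_n\big]=o(a_n)\qquad\text{for every }\delta>0\,.
\end{equation}
Letting $\delta$ tend to $0$ slowly enough with $n$, we can fix numbers $b_n>0$ such that
\begin{equation}\label{eq:b}
 b_n=o(a_n)\,,\qquad n\,\bE(X_1-b_n)_+=o(a_n)\,.
\end{equation}
Let $M_k:=\max(S_0,\ldots,S_k)$.

\begin{lemma}\label{le:max}
For every $K>0$ we have $\limsup_n\bE(M_n/a_n-K)_+\le1/K$. In particular, $\bE M_n=O(a_n)$ and $\bE(S_n)_+\sim a_n/\sqrt{2\pi}$.
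\end{lemma}

\begin{proof}
Write $X_k=X_k'+X_k''$, where $X_k'$ is $X_k\ind_{(|X_k|\le a_n)}$ minus its mean, and let $M_n'$ be the maximum up to time $n$ of the walk with steps $X_k'$. Then $M_n\le M_n'+\sum_{k\le n}|X_k''|$. The sum has mean $o(a_n)$, by \eqref{eq:tail} and $\bE X_1=0$. Doob's inequality gives $\bE[(M_n')^2]\le4nV(a_n)\sim4a_n^2$. Since $(t-K)_+\le t^2/(4K)$, the first claim follows. It makes $(S_n/a_n)_+$ uniformly integrable, so by \eqref{eq:clt} the mean of this variable tends to $\int x_+\gp(x)\,\dd x=1/\sqrt{2\pi}$.
\end{proof}

\subsection{A law of large numbers for ladder heights}
A time $k\ge1$ is a \textsl{ladder epoch} if $S_k>M_{k-1}$. A centered nondegenerate walk has infinitely many ladder epochs $T_1<T_2<\ldots$ \cite[\S XII.2]{Fe}. Put $T_0:=0$, $H_i:=S_{T_i}$ and $\xi_i:=H_i-H_{i-1}$. By the strong Markov property the pairs $(T_i-T_{i-1},\xi_i)$ are IID. For a given $n$ define
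\[
 \ell_n:=\bE(\xi_1\wedge b_n)\in(0,b_n]\,,\qquad R(y):=\#\{i\ge1:\ H_i\le y\}\,,
\]
and
\[
 D_k:=\sup_{0\le y\le M_k}\big|\,y-\ell_nR(y)\big|\qquad(k\le n)\,.
\]
Note that $D_k$ is a function of $X_1,\ldots,X_k$ and that $D_k\le D_n$.

\begin{lemma}\label{le:lln}
We have $\bE D_n=o(a_n)$.
\end{lemma}

\begin{proof}
Write $b,\ell$ for $b_n,\ell_n$. Let $L$ be the number of ladder epochs up to time $n$, so that $H_L=M_n$. Since $R(y)=j$ for $H_j\le y<H_{j+1}$,
\[
 D_n\le\ell+\max_{0\le j\le L}|H_j-j\ell|\,.
\]
Consider
\[
 Z_j:=\sum_{i=1}^j(\xi_i\wedge b-\ell)\,\ind_{(T_{i-1}\le n)}\,,\qquad 0\le j\le n+1\,.
\]
The indicator equals $1$ exactly when $i\le L+1$, and it is determined by the first $i-1$ ladder pairs. Hence $Z$ is a martingale in the filtration of these pairs, and
\[
 \bE\big[Z_{n+1}^2\big]\le\bE\sum_{i=1}^{L+1}(\xi_i\wedge b)^2\le b\,(\bE M_n+b)\,.
\]
Moreover $\xi_i\le X_{T_i}$, because $S_{T_i-1}\le H_{i-1}$. So for $j\le L$
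\[
 0\le H_j-j\ell-Z_j=\sum_{i=1}^j(\xi_i-b)_+\le\sum_{k=1}^n(X_k-b)_+\,.
\]
By Doob's inequality we conclude that
\[
 \bE D_n\le b+n\,\bE(X_1-b)_++2\sqrt{b\,(\bE M_n+b)}\,,
\]
which is $o(a_n)$ by \eqref{eq:b} and Lemma~\ref{le:max}.
\end{proof}

\subsection{Splitting the walk in two}
From now on $n\ge2$ and $m:=\lfloor n/2\rfloor$. For a Borel set $B\subseteq\R$ put
\[
 Q_n(B):=\sup_{y\in\R}\bP(y+S_m\in B)\,.
\]

\begin{lemma}\label{le:half}
If $F_1\ge0$ is a function of $X_1,\ldots,X_m$ and $F_2\ge0$ is a function of $X_{m+1},\ldots,X_n$, then
\[
 \bE[F_1+F_2;\,S_n\in B]\le Q_n(B)\,\bE[F_1+F_2]\,.
\]
\end{lemma}

\begin{proof}
For each $i$, choose $m$ of the $n$ steps on which $F_i$ does not depend. Given the remaining steps, $F_i$ is known and the event $(S_n\in B)$ has probability at most $Q_n(B)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: first part}\label{sec:first}

\subsection{A cyclic identity}
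Let $\tS_0,\ldots,\tS_{2n}$ be the walk started at $0$ with steps
\[
 X_1,\ldots,X_n,\ X_1,\ldots,X_n\,.
\]
Let $\tM_k$ be its running maximum, and let $N$ be the number of its ladder epochs in $(n,2n]$. Since $\tM_n=M_n$ and $\tM_{2n}=\max(M_n,S_n+M_n)$,
\begin{equation}\label{eq:rise}
 \tM_{2n}-\tM_n=(S_n)_+\,.
\end{equation}
We claim that for every Borel set $B$
\begin{equation}\label{eq:cycle}
 \bE[N;\,S_n\in B]=n\,\bP(\cC_n,\,S_n\in B)\,.
\end{equation}

Fix $k\in(n,2n]$ and put $\sigma_i:=\tS_k-\tS_{k-i}$. Then $k$ is a ladder epoch of $\tS$ if and only if $\sigma_i>0$ for $1\le i\le k$. Any $n$ consecutive steps of $\tS$ add up to $S_n$, so $\sigma_n=S_n$ and $\sigma_i=\sigma_{i-n}+\sigma_n$ for $i>n$. Thus the conditions with $i\le n$ imply the others. Now $\sigma_1,\ldots,\sigma_n$ are the partial sums of a fixed permutation of $X_1,\ldots,X_n$, so they have the joint law of $S_1,\ldots,S_n$. Hence each of the $n$ values of $k$ contributes $\bP(\cC_n,\,S_n\in B)$ to the left side of \eqref{eq:cycle}, and the claim is proved.

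\subsection{The approximate ballot formula}
By \eqref{eq:rise}, the maximum of $\tS$ rises by $(S_n)_+$ in $N$ jumps. We now show that these jumps have average size about $\ell_n$.

\begin{proposition}\label{pr:ballot}
Assume \eqref{eq:clt}. There are numbers $\gep_n\to0$ such that for every Borel set $B\subseteq\R$
\[
 \Big|\,n\ell_n\,\bP(\cC_n,\,S_n\in B)-\bE\big[(S_n)_+;\,S_n\in B\big]\Big|\le\gep_n\,a_n\,Q_n(B)\,.
\]
\end{proposition}

\begin{proof}
During the time interval $(n,n+m]$ the walk $\tS$ makes the steps $X_1,\ldots,X_m$, starting at distance $\tM_n-\tS_n$ below its maximum. Put
\[
 y:=(\tM_n-\tS_n)\wedge M_m\in[0,M_m]\,.
\]
For $1\le k\le m$, the time $n+k$ is a ladder epoch of $\tS$ if and only if $k$ is a ladder epoch of $S$ and $S_k>y$. So in this interval $\tS$ has $R(M_m)-R(y)$ ladder epochs, while $\tM$ rises by $M_m-y$. By the definition of $D_m$, whatever the value of $y$,
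\[
 \big|(M_m-y)-\ell_n\big(R(M_m)-R(y)\big)\big|\le2D_m\,.
\]
The same argument applies to the interval $(n+m,2n]$. There $D_m$ is replaced by $D'_{n-m}$, the variable $D_{n-m}$ computed from the steps $X_{m+1},\ldots,X_n$. Adding the two bounds and using \eqref{eq:rise}, we get
\begin{equation}\label{eq:path}
 \big|(S_n)_+-\ell_nN\big|\le2D_m+2D'_{n-m}\,.
\end{equation}
Integrate this over the event $(S_n\in B)$, and apply \eqref{eq:cycle} on the left and Lemma~\ref{le:half} on the right. This gives the stated inequality with $\gep_n:=4\,\bE D_n/a_n$, which tends to $0$ by Lemma~\ref{le:lln}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: second part}\label{sec:second}

\subsection{First step: the normalization}
Take $B=\R$ in Proposition~\ref{pr:ballot}. Since $Q_n(\R)=1$, Lemma~\ref{le:max} yields
\begin{equation}\label{eq:norm}
 \frac{a_n}{n\ell_n\,\bP(\cC_n)}\to\sqrt{2\pi}\,.
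\end{equation}

\subsection{Second step: short intervals}
Fix $h_0,K>0$ and let $B\subseteq[x,x+h_0]$. Put $z:=x/a_n$ and $g(t):=t_+\wedge2K$. The cutoff at $2K$ will give uniformity for large $x$. We have
\[
 (S_n)_+=a_n\,g(S_n/a_n)+(S_n-2Ka_n)_+\,,
\]
and $g$ is $1$-Lipschitz. So on the event $(S_n\in B)$
\[
 \big|(S_n)_+-a_n\,g(z)\big|\le h_0+(S_m-Ka_n)_++(S_n-S_m-Ka_n)_+\,.
\]
Each of the last two terms has mean at most $\bE(M_n-Ka_n)_+$. Therefore Lemmas~\ref{le:max} and~\ref{le:half}, together with Proposition~\ref{pr:ballot}, give
\begin{equation}\label{eq:local}
 \Big|\,n\ell_n\,\bP(\cC_n,\,S_n\in B)-g(z)\,a_n\bP(S_n\in B)\Big|\le\Big(\frac2K+o(1)\Big)\,a_nQ_n(B)\,,
\end{equation}
where the term $o(1)$ does not depend on $x$ or $B$.

\subsection{Third step: Stone's theorem}
Let $B=[x,x+h)$ with $0\le h\le h_0$. By \eqref{eq:stone} at time $m$ and the relation $a_n/a_m\to\sqrt2$, we have $a_nQ_n(B)\le h_0/\sqrt\pi+o(1)\le h_0$ for large $n$. By \eqref{eq:stone} at time $n$, and since $g$ is bounded,
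\[
 g(z)\,a_n\bP(S_n\in B)=h\,g(z)\gp(z)+o(1)\,.
\]
Both estimates are uniform in $x$ and $h$. Finally,
\[
 0\le\big(z_+-g(z)\big)\gp(z)\le\frac{z^2\gp(z)}{8K}\le\frac1K\,.
\]
Inserting these three bounds in \eqref{eq:local}, we find
\[
 \limsup_{n\to\infty}\ \sup_{x\in\R,\ 0\le h\le h_0}\Big|\,n\ell_n\,\bP\big(\cC_n,\,S_n\in[x,x+h)\big)-h\,z_+\gp(z)\Big|\le\frac{3h_0}{K}\,.
\]
The left side does not depend on $K$, so it is zero. Multiply by the ratio in \eqref{eq:norm} and recall that $\gp^+(z)=\sqrt{2\pi}\,z_+\gp(z)$ is bounded. This proves Theorem~\ref{th:main}.\qed

\subsection{Proof of Theorem~\ref{th:other}}
Relations \eqref{eq:norm} and \eqref{eq:local} use only \eqref{eq:clt}, so only the third step changes.

In case (1), Gnedenko's LLT \cite[\S8.4]{BGT} gives $a_n\bP(S_n=x)=c\,\gp(x/a_n)+o(1)$, uniformly for $x\in n\beta+c\Z$. Take $B=\{x\}$. Then $a_nQ_n(B)\le c$ for large $n$, and the third step applies with $c$ in place of $h$ and $h_0$.

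In case (2), the density $f_n$ of $S_n$ satisfies $a_nf_n(x)=\gp(x/a_n)+o(1)$ uniformly in $x$ \cite[\S46]{GK}. So for large $n$ we have $a_nQ_n([x,x+h))\le h$ for all $x$ and $h$. Divide \eqref{eq:local} by $h$ and let $h\downarrow0$. For almost every $x$ this gives
\[
 \big|\,n\ell_n\,\bP(\cC_n)\,f_n^+(x)-g(z)\,a_nf_n(x)\big|\le2/K+o(1)\,,
\]
and we conclude as in the third step.\qed

\begin{rem}
Proposition~\ref{pr:ballot} with $B=(-\infty,ta_n]$, together with \eqref{eq:clt} and \eqref{eq:norm}, also recovers the weak convergence of $S_n/a_n$ given $\cC_n$. The method depends on a law of large numbers for the ladder heights, so it does not reach the general stable case of \cite{VW}.
\end{rem}

\appendix

\section{A tail estimate}\label{app:tail}

We verify \eqref{eq:tail}. Let $0<\eta<1$, and take $t$ so large that $V(2s)\le(1+\eta)V(s)$ for all $s\ge t$. Splitting the range $|X_1|>t$ at the points $2^jt$, we get
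\begin{align*}
 t\,\bE\big[|X_1|;\,|X_1|>t\big]&\le\sum_{j\ge0}2^{-j}\big(V(2^{j+1}t)-V(2^jt)\big)\\
 &\le\eta\,V(t)\sum_{j\ge0}\Big(\frac{1+\eta}{2}\Big)^j=\frac{2\eta}{1-\eta}\,V(t)\,.
\end{align*}
So the left side is $o(V(t))$ as $t\to\infty$. Now take $t=\delta a_n$ and use $nV(\delta a_n)\sim a_n^2$.

\end{document}
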